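\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cY{{\mathcal Y}}
\def\Spin{{\rm Spin}}
\def\SU{{\rm SU}}
\def\Or{{\rm O}}
\def\so{{\mathfrak{so}}}
\def\ch{{\rm ch}}
\def\Ext{{\rm Ext}}
\def\Hom{{\rm Hom}}
\def\End{\mathop{\rm End}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\d{{\rm d}}
\def\ha{{\textstyle\frac12}}
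\def\w{\wedge}
\def\ra{\rightarrow}
\def\al{\alpha}
\def\de{\delta}
\def\la{\lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\sym{{\rm sym}}
\def\tame{{\rm tame}}
\def\mon{{\rm mon}}
\begin{document}

\title{Donaldson--Thomas invariants of Calabi--Yau four-folds are neither symplectic nor tamed Spin(7) invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a double cover of a smooth quadric in $\PP^5$, branched over a smooth octic section. This is a simply connected Calabi--Yau 4-fold with $b_2=1$. We compute a family of its rank two `holomorphic Donaldson invariants', in the sense of Borisov and Joyce, and show that a Dehn twist changes them. So, as functions of the Chern character, these invariants are not determined by the symplectic structure or by Gromov--Witten theory. One symplectic form on $Y$ is compatible with infinitely many Calabi--Yau structures whose invariants are pairwise different.

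We also prove that for any nodal degeneration of Calabi--Yau 4-folds, the reflection in each individual vanishing cycle is realized by a deformation of tamed $\Spin(7)$-structures, in the sense of Donaldson and Segal. It follows that no deformation invariant of tamed $\Spin(7)$-structures can extend the Borisov--Joyce invariants, even modulo 2, whatever compactification or correction terms are used to define it.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

This paper compares two ways of counting bundles in eight real dimensions. One is algebraic. Borisov and Joyce \cite{BoJo} construct virtual classes on moduli spaces of stable sheaves on a Calabi--Yau 4-fold $Y$; see also Cao and Leung \cite{CaLe} and Oh and Thomas \cite{OhTh}. The resulting {\it $DT_4$ invariants}, or holomorphic Donaldson invariants, do not change when the complex structure is deformed.

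The other is the gauge theory programme which motivated \cite{BoJo}. Donaldson and Thomas \cite{DoTh} proposed to count $\Spin(7)$-instantons. Donaldson and Segal \cite[\S 3.1]{DoSe} introduced {\it tamed\/ $\Spin(7)$-structures\/} as a flexible setting for such a theory, modelled on almost complex structures tamed by a symplectic form. Calabi--Yau 4-folds are examples, and one would like $DT_4$ invariants to be the restriction to them of an invariant of tamed structures.

This raises a basic question: {\it what structure on $Y$ do the $DT_4$ invariants depend on?} Experience suggests that the complex structure is only a tool for defining them. Donaldson invariants of algebraic surfaces with $p_g>0$ depend only on the smooth structure \cite{Dona}. On Calabi--Yau 3-folds, rank one invariants are determined by Gromov--Witten theory by Pardon \cite{Pard}, and higher ranks reduce to rank one by Feyzbakhsh and Thomas \cite{FeTh}, given a Bogomolov--Gieseker inequality. On Calabi--Yau 4-folds, Karpov and Thimm \cite{KaTh} have recently expressed stable pair invariants with primary insertions in terms of Gromov--Witten invariants, as conjectured by Cao, Maulik and Toda \cite{CMT}. So all these Calabi--Yau invariants are symplectic.

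We show that this pattern fails for the full $DT_4$ theory. The example is a {\it double quadric\/} $Y$, the double cover of a smooth quadric 4-fold branched over a smooth octic section. Let $H$ be the ample generator of $H^2(Y;\Z)$, and $V\subset H^4(Y;\R)$ the orthogonal complement of $H^2$. For rational $\xi\in V$ set
\begin{equation}
\al(\xi)=2+H-\ha\xi-{\textstyle\frac1{12}}H^3\in H^{\rm even}(Y;\Q).
\label{eq11}
\end{equation}
The following collects Corollary \ref{cor-count} and Theorems \ref{thm-sym} and \ref{thm-spin}.

\begin{thm}
\label{thm-main}
Let\/ $Y$ be a double quadric, and\/ $\om$ its Ricci-flat K\"ahler form in the class $H$.
\begin{itemize}
\item[{\bf(a)}] There is a class $\de\in V$ with $\de^2=4$ such that the moduli scheme of semistable sheaves with Chern character $\al(\xi)$ is one reduced point, with $DT_4$ invariant\/ $\pm1$, if\/ $\xi=\pm\de$, and is empty otherwise.
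\item[{\bf(b)}] There is a Lagrangian sphere in $(Y,\om)$ whose Dehn twist takes $\de$ to a class other than $\pm\de$. The symplectomorphism group has Zariski dense image in $\Or(V)$. The subgroup preserving the invariants in {\bf(a)} up to sign has the same Zariski closure as the monodromy group of the family of double quadrics, namely $\Or(\R\de)\times\Or(\de^\perp)$.
\item[{\bf(c)}] There are two torsion-free $\Spin(7)$-structures $\Phi_0,\Phi_1$ on $Y$, both coming from Calabi--Yau structures with K\"ahler form $\om$, which are cohomologous and are joined by a path of tamed\/ $\Spin(7)$-structures, and there is a rank two Hermitian bundle whose instanton moduli space is one regular point for $\Phi_0$ and is empty for $\Phi_1$. The corresponding $DT_4$ invariants are $\pm1$ and\/ $0$.
\end{itemize}
\end{thm}

As explained in \S\ref{s34}--\S\ref{s35}, this has the following consequences.

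\begin{cor}
\label{cor-main}
{\bf(i)} The symplectic manifold\/ $(Y,\om)$ has infinitely many compatible Calabi--Yau structures, all with the same Chern classes and Gromov--Witten invariants, whose $DT_4$ invariants are pairwise different functions on $H^{\rm even}(Y;\Q)$, even modulo $2$.

\smallskip
\noindent{\bf(ii)} No deformation invariant of tamed\/ $\Spin(7)$-structures agrees with the $DT_4$ invariants on Calabi--Yau $4$-folds, even modulo $2$.
\end{cor}

Thus {\it holomorphic Donaldson invariants detect the complex structure beyond its symplectic topology}. Part (ii) makes no assumption on how an invariant is constructed, so it cannot be avoided by a better compactification or by adding counts of Cayley submanifolds. Nor is it caused by reducible connections, as our bundle has none. Theorem \ref{thm-sym}(c) gives a similar failure for the surface counting invariants studied by Bae, Kool and Park \cite{BKP}.

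Two limitations should be stated. The complex structures in (i) are abstractly isomorphic: the invariants distinguish them as structures on one fixed symplectic manifold. And the cohomology class of the taming form varies along our path, as it does under deformations of Calabi--Yau structures, although it is the same at the two ends. We return to both points in \S\ref{s36}.

The mechanism is simple. When the quadric acquires a node, $Y$ acquires two nodes at once. The monodromy is the product of two Dehn twists, and it exchanges the pullbacks of the two spinor bundles. In symplectic geometry one may twist at just one node. Our general result, Theorem \ref{thm-node}, says that this can be done in tamed $\Spin(7)$ geometry too.

Several ideas are borrowed. Playing an invariant against a large monodromy group goes back to Donaldson theory \cite{Dona,FrMo}, and our monodromy calculation follows Deligne \cite{Deli} and Carlson and Toledo \cite{CaTo}. Constraints on smoothing several nodes in complex geometry are studied by Rollenske and Thomas \cite{RoTh}, and local symplectic surgery at nodes by Smith, Thomas and Yau \cite{STY}. Lagrangian spheres are compared with algebraic vanishing cycles by Auroux \cite{Auro}, for double covers of ruled surfaces, and by Greer \cite{Gree}.

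Section \ref{s2} reviews $DT_4$ invariants, tamed structures and Dehn twists. In \S\ref{s3} we state the results and give the short deductions. The classification of sheaves is proved in \S\ref{s4}, the theorem on nodes in \S\ref{s5}, and two remaining propositions in \S\ref{s6}.

\section{Background material}
\label{s2}

For \S\ref{s21} see \cite{BoJo,CaLe,OhTh}, for \S\ref{s22}--\S\ref{s23} see \cite{CaLe,DoSe,DoTh}, and for \S\ref{s24} see \cite{Lamo,Seid}.

\subsection{$DT_4$ invariants}
\label{s21}

A {\it Calabi--Yau $4$-fold\/} is a connected smooth complex projective 4-fold $Y$ with $K_Y\cong\cO_Y$ and $H^i(\cO_Y)=0$ for $0<i<4$. Fix a polarization, and write $\cM^\al$ for the moduli scheme of Gieseker semistable sheaves with Chern character $\al$. If all of these are stable and $\cM^\al$ is oriented, it has a virtual class of real dimension $2-\chi(\al,\al)$. If this dimension is zero, the degree of the class is $DT_4(\al)$. In general one integrates tautological classes over it. We use only two immediate properties of the construction in \cite{BoJo}:
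\begin{itemize}
\item[(i)] If $\cM^\al$ is empty, all its invariants are zero.
\item[(ii)] If every $\cF\in\cM^\al$ is stable with $\Ext^2(\cF,\cF)=0$, then $\cM^\al$ is smooth of the virtual dimension and is orientable, and on each component the virtual class is plus or minus the fundamental class.
\end{itemize}
Thus none of our results depend on a choice of orientations.

\subsection{Tamed Spin(7)-structures}
\label{s22}

\begin{dfn}
Let $M$ be an 8-manifold with an almost complex structure $J$ and a compatible nondegenerate 2-form $\om$. Normalize the length of a $(4,0)$-form $\theta$ by $\theta\w\bar\theta=16|\theta|^2\om^4/4!$. An {\it $\SU(4)$-structure\/} is $(J,\om,\Om)$ with $\Om$ a $(4,0)$-form of length 1. It is a {\it Calabi--Yau structure\/} if $J$ is integrable, $\om$ is closed and $\Om$ is holomorphic. Any $\SU(4)$-structure defines a 4-form
\begin{equation}
\Phi=\ha\om^2+\Re\Om.
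\label{eq21}
\end{equation}
An {\it almost\/ $\Spin(7)$-structure\/} is a 4-form $\Phi$ which can be written in this way at each point. It is {\it torsion-free\/} if $\d\Phi=0$. It determines a metric, an orientation, and a splitting $\La^2=\La^2_7\oplus\La^2_{21}$ into the eigenspaces of $a\mapsto *(\Phi\w a)$, with eigenvalues $3$ and $-1$.

A 4-form $\Psi$ {\it tames\/} $\Phi$ if $a\w a\w\Psi<0$ for all $0\ne a\in\La^2_{21}$. This is an open condition on the pair. Following \cite[\S 3.1]{DoSe}, a {\it tamed\/ $\Spin(7)$-structure\/} is a pair $(\Phi,\Psi)$ in which $\Psi$ is closed and tames $\Phi$. We identify a torsion-free $\Phi$ with $(\Phi,\Phi)$. A {\it tamed\/ $\SU(4)$-structure\/} will mean $(J,\om,\Om,\Psi)$, where $(J,\om,\Om)$ is an $\SU(4)$-structure, $\om$ and $\Psi$ are closed, and $\Psi$ tames \eqref{eq21}.
\end{dfn}

For an $\SU(4)$-structure, the real 2-forms split orthogonally as
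\begin{equation*}
\R\om\oplus\La^{1,1}_0\oplus A_+\oplus A_-,
\end{equation*}
where $A_\pm$ have rank 6 and consist of forms of type $(2,0)+(0,2)$. On these summands $a\mapsto*(\ha\om^2\w a)$ acts by $3,-1,1,1$, and $a\mapsto *(\Re\Om\w a)$ acts by $0,0,2,-2$. Hence $\La^2_{21}=\La^{1,1}_0\oplus A_-$, and if $a=b+c$ with $b\in\La^{1,1}_0$ and $c\in A_-$ then
\begin{equation}
a\w a\w\ha\om^2=(|c|^2-|b|^2)\,{\rm vol},\qquad a\w a\w\Re\Om=-2|c|^2\,{\rm vol}.
\label{eq22}
\end{equation}

\begin{lem}
\label{lem-kahler}
Let\/ $\om$ be a K\"ahler form and\/ $\theta$ a holomorphic $4$-form on a complex $4$-fold, with $|\theta|>\ha$ everywhere. Then
\begin{equation*}
\bigl(J,\ \om,\ \theta/|\theta|,\ \ha\om^2+\Re\theta\bigr)
\end{equation*}
is a tamed\/ $\SU(4)$-structure, which we call {\bf of K\"ahler type}. On a Calabi--Yau $4$-fold, any two such structures with the same K\"ahler class are joined by a path of such structures in that class.
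\end{lem}

\begin{proof}
By \eqref{eq22}, the quadratic form to be tested on $\La^2_{21}$ is $-|b|^2-(2|\theta|-1)|c|^2$, which is negative definite. For the last part, $\theta$ is unique up to a constant. Multiply it by a large positive number, rotate its phase, join the two K\"ahler forms linearly, and scale $\theta$ back.
\end{proof}

Calabi--Yau structures are the case $|\theta|=1$.

\begin{dfn}
\label{def-groups}
A {\it tamed family\/} is a smooth fibre bundle over $[0,1]$ with compact fibres $M_s$, carrying smoothly varying tamed $\SU(4)$-structures, such that $[\om_s]\in H^2(M_s;\R)$ is parallel. Tamed families can be reversed, and after reparametrization they can be concatenated along isomorphic end fibres.

Let $(J,\om,\Om)$ be a Calabi--Yau structure on a Calabi--Yau 4-fold $Y$. Write $\Ga_\tame$ for the group of automorphisms of $H^*(Y;\R)$ given by parallel transport in tamed families with both end fibres identified with $(Y,J,\om,\Om,\Phi)$. By Lemma \ref{lem-kahler}, we get the same group from any structure of K\"ahler type in the class $[\om]$. Write $\Ga_\sym$ for the group of automorphisms induced by symplectomorphisms of $(Y,\om)$.

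Moser's theorem trivializes a tamed family so that $\om_s$ is constant. Therefore $\Ga_\tame\subseteq\Ga_\sym$. More precisely, each $\gamma\in\Ga_\tame$ equals $\psi^*$ for a symplectomorphism $\psi$ of $(Y,\om)$ such that $\Phi$ and $\psi^*\Phi$ are joined by a smooth path of tamed $\Spin(7)$-structures on $Y$.
\end{dfn}

\subsection{Instantons on Calabi--Yau 4-folds}
\label{s23}

Let $P$ be a Hermitian vector bundle of rank $r$, and fix a connection on $\det P$. An {\it instanton\/} is a unitary connection inducing this connection, whose trace-free curvature $F_0$ lies in $\La^2_{21}\otimes\mathfrak{su}(P)$. The moduli space is the quotient by gauge transformations of determinant one. It does not depend on the connection on $\det P$. We call an instanton a {\it regular point\/} if its deformation complex $\Om^0\ra\Om^1\ra\Om^2_7$, with coefficients in $\mathfrak{su}(P)$, is acyclic. Put
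\begin{equation*}
\Delta(P)=2rc_2(P)-(r-1)c_1(P)^2=\bigl[{\textstyle\frac r{4\pi^2}}\,{\rm Tr}(F_0\w F_0)\bigr].
\end{equation*}

Suppose $\Phi$ comes from a Calabi--Yau structure on a simply connected Calabi--Yau 4-fold. By \eqref{eq22}, for an instanton $\Delta(P)\cdot[\Re\Om]$ is a positive multiple of the squared $L^2$-norm of the $A_-$ component of $F_0$. This gives the following well known facts \cite{CaLe,DoTh}.
\begin{itemize}
\item[(i)] If $\Delta(P)\cdot[\Re\Om]<0$, there are no instantons on $P$.
\item[(ii)] If $\Delta(P)\cdot[\Re\Om]=0$, and $\det P$ is given harmonic curvature, then instantons are Hermitian--Einstein connections. By the Hitchin--Kobayashi correspondence \cite{UhYa}, their gauge classes correspond to isomorphism classes of slope polystable holomorphic structures on $P$. A stable structure $E$ with $\Ext^1(E,E)=\Ext^2(E,E)=0$ gives a regular point.
\end{itemize}

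\subsection{Nodes and Dehn twists}
\label{s24}

If $L$ is an oriented Lagrangian sphere in a compact symplectic 8-manifold, its Poincar\'e dual $\la$ has $\la^2=2$. The Dehn twist in $L$ is a symplectomorphism, acting on $H^4$ by the reflection
\begin{equation*}
s_\la(x)=x-(x\cdot\la)\la,
\end{equation*}
and trivially in other degrees.

\begin{dfn}
A {\it nodal degeneration\/} is a proper holomorphic map $f:\cY\ra D$ from a complex 5-manifold to a disc about $0\in\C$, together with a K\"ahler form $\kappa$ and a nowhere vanishing holomorphic 5-form $\Theta$ on $\cY$. We require that the critical points of $f$ are nondegenerate and lie over $0$, and that $Y_t=f^{-1}(t)$ is a Calabi--Yau 4-fold for $t\ne0$.

Near a critical point $p$ there are coordinates in which $f=z_1^2+\cdots+z_5^2$. For small $t\ne0$, the {\it vanishing cycle\/} of $p$ is the sphere $\sqrt t\cdot S^4\subset Y_t$, where $S^4\subset\R^5$ is the unit sphere. By the Picard--Lefschetz formula, the monodromy about $0$ is the product of the reflections in all the vanishing cycles.
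\end{dfn}

\section{The main results}
\label{s3}

We introduce double quadrics in \S\ref{s31} and compute invariants of them in \S\ref{s32}. Section \ref{s33} concerns arbitrary nodal degenerations. These are combined in \S\ref{s34}--\S\ref{s35} to prove the results of \S\ref{s1}.

\subsection{Double quadrics}
\label{s31}

Let $Q\cong{\rm Gr}(2,4)$ be a smooth quadric in $\PP^5$, with hyperplane class $h$. The classes $\Pi_+,\Pi_-$ of its two families of planes form an orthonormal basis of $H^4(Q;\Z)$, with $h^2=\Pi_++\Pi_-$. The {\it spinor bundles\/} $S_\pm$ are the dual tautological bundle and the tautological quotient bundle. They are slope stable of rank 2, with $c_1=h$ and $c_2=\Pi_\pm$, and every plane of class $\Pi_\pm$ is the zero scheme of a section of $S_\pm$. They are exceptional, and satisfy $h^0(S_\pm)=4$, $H^{>0}(S_\pm)=0$, $H^*(S_\pm(-1))=0$, and $H^i(S_\pm(k))=0$ for $0<i<4$ and all $k$. These facts follow from Bott's theorem; see also Ottaviani \cite{Otta}.

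\begin{dfn}
\label{def-dq}
Let $T$ be the smooth locus of $\PP(1,1,1,1,1,1,4)$, which is the total space of $\cO_{\PP^5}(4)$, with coordinates $x_0,\ldots,x_5,y$. Give $T$ the K\"ahler form $\kappa_0$ in the class $c_1(\cO(1))$ obtained by rescaling the Fubini--Study form of the embedding by monomials of degree 4.

Let $U$ be the set of pairs $(q,g)$ of forms of degrees $2,8$ in $x_0,\ldots,x_5$ such that $Q=\{q=0\}$ is a smooth quadric and $B=\{q=g=0\}$ is a smooth divisor in $Q$. It is Zariski open in a vector space, so it is connected. The {\it double quadric\/} of $(q,g)\in U$ is
\begin{equation*}
Y=\{q(x)=0,\ y^2=g(x)\}\subset T.
\end{equation*}
Write $\pi:Y\ra Q$ for the double cover, and $H=\pi^*h$.

We have $K_Y\cong\cO_Y$ and $\pi_*\cO_Y=\cO_Q\oplus\cO_Q(-4)$, so $Y$ is a Calabi--Yau 4-fold. As $B$ is a smooth ample divisor in both $Q$ and $Y$, the Lefschetz theorem shows that $Y$ is simply connected with ${\rm Pic}\,Y=H^2(Y;\Z)=\Z H$. The Chern classes of $Y$ are polynomials in $H$. Define
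\begin{equation*}
E_\pm=\pi^*S_\pm,\qquad \de=\pi^*(\Pi_+-\Pi_-).
\end{equation*}
Then $\de^2=4$ and $c_2(E_\pm)=\ha(H^2\pm\de)$, which gives $\ch(E_\pm)=\al(\pm\de)$ in the notation \eqref{eq11}. There is an orthogonal splitting $V=\R\de\oplus V^-$, where $V^-$ is the $(-1)$-eigenspace of the covering involution on $H^4(Y;\R)$.

Write $\Ga_\mon$ for the monodromy group of the family over $U$, and $\Ga_Q\subseteq\Ga_\mon$ for that of the subfamily in which $q$ is fixed. Then $\Ga_\mon$ preserves $\{\pm\de\}$, and $\Ga_Q$ fixes $\de$. A path in $U$ gives a tamed family of K\"ahler type, using $\kappa_0$ and sufficiently large holomorphic 4-forms. So, for Calabi--Yau structures with $[\om]=H$,
\begin{equation*}
\Ga_Q\subseteq\Ga_\mon\subseteq\Ga_\tame\subseteq\Ga_\sym.
\end{equation*}
All these groups fix $H$ and act orthogonally on $V$, with $\gamma\,\al(\xi)=\al(\gamma\xi)$. Their Zariski closures will mean the closures of their images in $\Or(V)$.
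\end{dfn}

\begin{ex}
\label{ex-deg}
Put $q_t=x_1^2+\cdots+x_5^2-tx_0^2$. Choose a real, positive definite octic $g$ such that $\{g=0\}$ meets the cone $\{q_0=0\}$ transversely. This is possible as positive definite octics are Zariski dense and do not vanish at the vertex. For a small disc $D$,
\begin{equation*}
\cY=\{q_t(x)=0,\ y^2=g(x)\}\subset T\times D
\end{equation*}
is smooth with trivial canonical bundle, and projection to $D$ is a nodal degeneration, with $\kappa=\kappa_0+i\,\d t\w\d\bar t$. It has two critical points, both over the vertex. Near each we may take $z_i=x_i/x_0$.

For small $t>0$ the real locus of $Q_t=\{q_t=0\}$ is a sphere $\Sigma$. The real locus of $Y_t$ is the union of the two vanishing cycles, and each maps diffeomorphically to $\Sigma$. These spheres are all Lagrangian, since complex conjugation reverses Fubini--Study forms. Thus $[\Sigma]\cdot h^2=0$ and $[\Sigma]^2=2$, forcing $[\Sigma]=\pm(\Pi_+-\Pi_-)$. So either vanishing cycle, suitably oriented, has class $\la$ with
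\begin{equation}
\la\in V,\qquad\la^2=2,\qquad\la\cdot\de=2.
\label{eq31}
\end{equation}
In particular $s_\la(\de)=\de-2\la$. This is orthogonal to $\de$, so it is not $\pm\de$.
\end{ex}

\subsection{Counting bundles and surfaces}
\label{s32}

The next theorem, proved in \S\ref{s4}, holds for every double quadric.

\begin{thm}
\label{thm-class}
A Gieseker semistable sheaf on a double quadric with the same Hilbert polynomial as $E_+$ is isomorphic to $E_+$ or $E_-$.
\end{thm}

\begin{cor}
\label{cor-count}
If\/ $\xi=\pm\de$ then $\cM^{\al(\xi)}$ is the reduced point\/ $E_\pm$, and $|DT_4(\al(\xi))|=1$. For all other rational\/ $\xi\in V$ it is empty.
\end{cor}

\begin{proof}
The Todd class of $Y$ is a polynomial in $H$, so all the $\al(\xi)$ have the same Hilbert polynomial. The bundles $E_\pm$ are slope stable, as $H^0(E_\pm(-1))=0$. Also
\begin{equation*}
\Ext^i(E_\pm,E_\pm)=H^i(\End S_\pm)\oplus H^i(\End S_\pm\otimes K_Q),
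\end{equation*}
which by Serre duality is $\C$ for $i=0,4$ and zero otherwise. Now use Theorem \ref{thm-class} and \S\ref{s21}.
\end{proof}

There is also a rank one calculation, proved in \S\ref{s61}. Call $Y$ {\it general\/} if there is no plane in $Q$ on which $g$ is a square, where zero counts as a square. This is a nonempty Zariski open condition, since planes in $Q$ form 3-dimensional families and squares have codimension $45-15=30$ in ternary octics.

\begin{prop}
\label{prop-surf}
Let\/ $Y$ be general, $Z\subset Y$ the preimage of a plane of class $\Pi_+$, and\/ $\beta=\ch(\cI_Z)$. Then $\cM^\beta\cong\PP^3$, with virtual class $\pm[\PP^3]$. If\/ $\mu(C)\in H^2(\cM^\beta;\Z)$ is the slant product of the class of the universal surface with $C\in H_2(Y;\Z)$, then the invariant given by $\mu(C)^3$ is $\pm(H\cdot C)^3$.
\end{prop}

\subsection{Twisting at a single node}
\label{s33}

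Our main differential-geometric result is proved in \S\ref{s5}.

\begin{thm}
\label{thm-node}
Let\/ $f:\cY\ra D$ be a nodal degeneration, and\/ $p$ any one of its critical points. For small\/ $t\ne0$, let\/ $\la\in H^4(Y_t;\Z)$ be the class of the vanishing cycle of\/ $p$, and give $Y_t$ a Calabi--Yau structure with $[\om]=[\kappa|_{Y_t}]$. Then $s_\la\in\Ga_\tame$.
\end{thm}

\begin{rem}
Write $\Theta=a(z)\,\d z_1\w\cdots\w\d z_5$ near $p$. Rescaling $z$ shows that the period of the holomorphic 4-form $\Theta/\d f$ over the vanishing cycle is $t^{3/2}(c\,a(0)+o(1))$, with $c\ne0$. So $\la$ is not of type $(2,2)$ for small $t$. If $\al$ is the Chern character of a sheaf on $Y_t$ and $\al\cdot\la\ne0$, it follows that no sheaf has Chern character $s_\la(\al)$.

Thus symplectic and tamed invariance both fail for {\it any\/} Calabi--Yau 4-fold on which a class with a nonzero $DT_4$ invariant pairs nontrivially with a vanishing cycle. By \eqref{eq31} and Corollary \ref{cor-count}, this happens for double quadrics.
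\end{rem}

\subsection{The action of symplectomorphisms}
\label{s34}

In \S\ref{s62} we prove:

\begin{prop}
\label{prop-mon}
The group $\Ga_Q$ acts irreducibly on $V^-\otimes\C$, and its Zariski closure is $\{1\}\times\Or(V^-)$.
\end{prop}

\begin{thm}
\label{thm-sym}
Let\/ $Y$ be a double quadric, with a Calabi--Yau structure $(J,\om,\Om)$ such that\/ $[\om]=H$.
\begin{itemize}
\item[{\bf(a)}] There is a Lagrangian sphere in $(Y,\om)$ whose class $\la$ satisfies \eqref{eq31}, $\la\cdot[\Om]\ne0$ and\/ $s_\la\in\Ga_\tame$. We have $|DT_4(\al(\de))|=1$, but\/ $DT_4(s_\la\,\al(\de))=0$.
\item[{\bf(b)}] The groups $\Ga_\tame$ and\/ $\Ga_\sym$ are Zariski dense in $\Or(V)$. The subgroup $\Ga_{DT}\subset\Ga_\sym$ preserving the function $\xi\mapsto|DT_4(\al(\xi))|$ has infinite index, and\/ $\Ga_{DT}$ and\/ $\Ga_\mon$ both have Zariski closure $\Or(\R\de)\times\Or(V^-)$.
\item[{\bf(c)}] If\/ $Y$ is general then, with $\beta$ as in Proposition\/ {\rm\ref{prop-surf}}, $\cM^\beta$ has nonzero invariants but\/ $\cM^{s_\la(\beta)}$ is empty.
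\end{itemize}
\end{thm}

\begin{proof}
Join $Y$ to the fibre $Y_t$ of Example \ref{ex-deg} by a path in $U$. With Lemma \ref{lem-kahler} this gives a tamed family, and hence a symplectomorphism $(Y,\om)\cong(Y_t,\kappa_0)$. Transporting one vanishing cycle gives a Lagrangian sphere whose class $\la$ satisfies \eqref{eq31}, and $s_\la\in\Ga_\tame$ by Theorem \ref{thm-node}. These properties persist when $\la$ is replaced by $\gamma\la$ for $\gamma\in\Ga_Q$. The vector $\la-\ha\de\in V^-$ is nonzero, as its square is 1, and $0\ne[\Om]\in V^-\otimes\C$. So by irreducibility we can choose $\gamma$ with $\gamma\la\cdot[\Om]\ne0$. The rest of (a) follows from Corollary \ref{cor-count} and $s_\la(\de)\ne\pm\de$.

For (b), let $\mathfrak g$ be the Lie algebra of the Zariski closure of $\Ga_\tame$. By Proposition \ref{prop-mon} it contains $\so(V^-)$. As a representation of $\Or(V^-)$ we have $\so(V)\cong\so(V^-)\oplus V^-$, with $V^-$ irreducible, so $\mathfrak g$ is $\so(V^-)$ or $\so(V)$. In the first case $s_\la$, which normalizes $\mathfrak g$, would preserve the line $\R\de$ of vectors killed by $\mathfrak g$, and it does not. Hence $\mathfrak g=\so(V)$. Since $\Ga_\tame$ contains a reflection, it is dense in $\Or(V)$, and so is $\Ga_\sym$.

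By Corollary \ref{cor-count}, $\Ga_{DT}$ is the stabilizer of $\{\pm\de\}$. It has infinite index, as a dense subgroup of $\Or(V)$ has no finite orbit of nonzero vectors. It contains $\Ga_\mon$. The latter contains $\Ga_Q$ and the monodromy of Example \ref{ex-deg}, which acts on $H^4(Q_t)$ by reflection in $[\Sigma]$ and so sends $\de$ to $-\de$. This determines both closures.

For (c), $\ch_2(\cI_Z)=-\ha(H^2+\de)$ has pairing $-1$ with $\la$, so $s_\la(\beta)=\beta+\la$. This pairs nontrivially with $[\Om]$, so it is not the Chern character of a coherent sheaf.
\end{proof}

To deduce Corollary \ref{cor-main}(i), use (b) to choose symplectomorphisms $\psi_1,\psi_2,\ldots$ for which the sets $\{\pm\psi_k^*\de\}$ are distinct, and take the Calabi--Yau structures $(\psi_k^*J,\om,\psi_k^*\Om)$. For the $k$th structure, $DT_4(\al(\xi))$ is odd exactly when $\xi=\pm\psi_k^*\de$. The Chern classes and Gromov--Witten invariants are independent of $k$, since they depend only on $\om$; see \cite{LiTi} for the agreement of the algebraic and symplectic definitions.

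\subsection{Nonexistence of tamed Spin(7) invariants}
\label{s35}

\begin{thm}
\label{thm-spin}
Let\/ $Y$ be a double quadric, $\om$ its Ricci-flat K\"ahler form in the class $H$, and\/ $P$ the smooth bundle underlying $E_+$, with a Hermitian metric. There are a Calabi--Yau structure $(J,\om,\Om)$, with $\Spin(7)$-form $\Phi_0$, and a symplectomorphism $\psi$ of\/ $(Y,\om)$, such that\/ $\Phi_1=\psi^*\Phi_0$ satisfies:
\begin{itemize}
\item[{\bf(i)}] $[\Phi_0]=[\Phi_1]$ in $H^4(Y;\R)$.
\item[{\bf(ii)}] $\Phi_0$ and\/ $\Phi_1$ are joined by a smooth path of tamed\/ $\Spin(7)$-structures.
\item[{\bf(iii)}] The moduli space of instantons on $P$ is one regular point for $\Phi_0$, and is empty for $\Phi_1$.
\item[{\bf(iv)}] $DT_4(\ch P)$ is $\pm1$ for the complex structure $J$, and is $0$ for $\psi^*J$.
\end{itemize}
\end{thm}

\begin{proof}
Take $\la$ from Theorem \ref{thm-sym}(a), and choose the phase of $\Om$ so that $\la\cdot[\Re\Om]=0$. By Definition \ref{def-groups} there is a symplectomorphism $\psi$ with $\psi^*=s_\la$ for which (ii) holds. As $\la$ is orthogonal to $H^2$ and $[\Re\Om]$, both classes are fixed by $\psi^*$, giving (i).

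With the complex structure $\psi^*J$, the manifold $Y$ is a double quadric whose distinguished classes are $\pm s_\la(\de)$. These differ from $\de$, and $\ch P=\al(\de)$. So Corollary \ref{cor-count} gives (iv), and shows that $P$ has exactly one slope polystable holomorphic structure up to isomorphism for $J$, and none for $\psi^*J$. Here polystable implies stable, as $P$ has rank 2 and $c_1(P)=H$. Finally
\begin{equation*}
\Delta(P)\cdot[\psi^*\Re\Om]=\Delta(P)\cdot[\Re\Om]=0,
\end{equation*}
so (iii) follows from \S\ref{s23}(ii).
\end{proof}

Part (a) of the next corollary is Corollary \ref{cor-main}(ii). Part (b) assumes no comparison with algebraic geometry, only that an invariant vanishes in the situation of \S\ref{s23}(i), where the energy identity forbids solutions.

\begin{cor}
\label{cor-nogo}
Let\/ $Y$ be a double quadric and\/ $P$ a Hermitian bundle on $Y$. Suppose $N(\Phi,\Psi)$ is an element of a fixed abelian group, defined for each tamed\/ $\Spin(7)$-structure on the smooth manifold\/ $Y$, and constant along smooth paths.
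\begin{itemize}
\item[{\bf(a)}] If\/ $P$ underlies $E_+$ and\/ $N$ is $\Z_2$-valued, then $N$ cannot equal\/ $DT_4(\ch P)$ modulo $2$ for all Calabi--Yau structures on $Y$.
\item[{\bf(b)}] Suppose $N=0$ for all Calabi--Yau structures with $\Delta(P)\cdot[\Re\Om]<0$, and\/ $c_2(P)\notin\Q H^2$. Then $N=0$ for the Calabi--Yau structures of the given double quadric with $[\om]=H$. This applies when $P$ underlies $E_+$, although the moduli space is then one regular point.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) follows from Theorem \ref{thm-spin}(ii),(iv). In (b), $\Delta(P)$ has nonzero component in $V$. As $\Ga_\tame$ is dense in $\Or(V)$, there is $\gamma\in\Ga_\tame$ with $\Delta(P)\cdot\gamma[\Om]\ne0$. Write $\gamma=\psi^*$ as in Definition \ref{def-groups}. Then $\Phi$ is joined by tamed structures to $\psi^*\Phi$, and hence to $\ha\om^2+\Re(e^{i\phi}\psi^*\Om)$ for every $\phi\in\R$. For some $\phi$ we have $\Delta(P)\cdot[\Re(e^{i\phi}\psi^*\Om)]<0$, so $N=0$.
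\end{proof}

\subsection{Discussion and open questions}
\label{s36}

Here is a heuristic explanation of Theorem \ref{thm-spin}, which is not used in any proof. Along the loop built in \S\ref{s5}, the period of one vanishing sphere turns through an angle $3\pi$. So three times, one of its orientations has the phase of a Cayley submanifold. A special Lagrangian 4-sphere has index $-1$ as a Cayley submanifold, so it should define a wall in the space of tamed structures, and the three wall-crossings should compose to $s_\la$. Walls in a class $\la$ cannot occur if $[\Psi]\cdot\la=0$ throughout. Our methods therefore say nothing about:

\begin{quest}
Do $DT_4$ invariants extend to numbers which are constant under deformations of tamed\/ $\Spin(7)$-structures with $[\Psi]$ fixed, and satisfy a wall-crossing formula when $[\Psi]$ varies?
\end{quest}

On the symplectic side, Theorem \ref{thm-sym}(b) is an analogue of the way Donaldson invariants cut down the homeomorphism group of an algebraic surface \cite{Dona,FrMo}. We have not proved the analogue of the existence of homeomorphic, non-diffeomorphic surfaces:

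\begin{quest}
Are there symplectomorphic Calabi--Yau $4$-folds whose $DT_4$ invariants are not identified by any diffeomorphism?
\end{quest}

\section{Proof of Theorem \ref{thm-class}}
\label{s4}

We push forward along two double covers, $\pi:Y\ra Q$ and a linear projection $\rho:Q\ra\PP^4$. On each of $Y,Q,\PP^4$ the Picard group is generated by $\cO(1)$. For a torsion-free sheaf of rank $r$ and determinant $\cO(c)$ we normalize the slope as $\mu=c/r$. In this section `semistable' refers to slope. The three Todd classes are polynomials in $c_1(\cO(1))$, so the top three coefficients of a Hilbert polynomial determine, and are determined by, the rank, $c_1$, and the degree of $\ch_2$.

\begin{lem}
\label{lem-cover}
Let\/ $p:X'\ra X$ be $\pi$ or $\rho$, and put\/ $d=4$ or $d=1$ respectively. Let\/ $\cF$ be a semistable sheaf on $X'$ of rank\/ $2$ and slope $\ha$.
\begin{itemize}
\item[{\bf(a)}] The Harder--Narasimhan slopes of\/ $p_*\cF$ lie in $[\ha-d,\ha]$.
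\item[{\bf(b)}] If\/ $\cG\subset p_*\cF$ is semistable of rank\/ $2$ and slope $\ha$, then $\cF^{\vee\vee}\cong p^*(\cG^{\vee\vee})$.
\end{itemize}
\end{lem}

\begin{proof}
The map $p$ is finite and flat, with relative dualizing sheaf $\cO(d)$. Pullback by $p$ commutes with duals, and preserves torsion-freeness, slopes, and semistability \cite[Lem.~3.2.2]{HuLe}. A nonzero semistable subsheaf $\cG\subset p_*\cF$ gives a nonzero map $p^*\cG\ra\cF$, so $\mu(\cG)\le\ha$. A nonzero semistable torsion-free quotient $p_*\cF\ra\cG'$ gives a nonzero map $\cF\ra(p^*\cG')(d)$ by duality, so $\mu(\cG')\ge\ha-d$. This proves (a).

In (b), the image of $p^*\cG\ra\cF$ has slope $\ha$, and so rank 2. The induced map of determinants is a nonzero map $\cO(1)\ra\cO(1)$, and so is an isomorphism. Thus $p^*\cG\ra\cF$ is an isomorphism outside codimension 2, and the double duals agree.
\end{proof}

Let $\cF$ be as in Theorem \ref{thm-class}. Then $\cF$ is torsion-free and semistable, of rank 2 and slope $\ha$, with $\ch_2(\cF)\cdot H^2=0$.

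\medskip
\noindent{\bf Step 1: descent to $Q$.} The sheaf $\pi_*\cF$ has the Hilbert polynomial of $\pi_*E_+=S_+\oplus S_+(-4)$. Using $h^4=2$ and $\ch_2(S_+)\cdot h^2=0$, we find that it has rank 4, $c_1=-6h$ and $\ch_2\cdot h^2=24$. Let its Harder--Narasimhan factors $\cG_i$ have ranks $r_i$ and slopes $\mu_1>\mu_2>\cdots$. The Bogomolov inequality \cite[Th.~7.3.1]{HuLe} for a semistable sheaf $\cG$ on $Q$ of rank $r$ and slope $\mu$ reads
\begin{equation}
\ch_2(\cG)\cdot h^2\le r\mu^2.
\label{eq41}
\end{equation}
Hence $\sum r_i=4$, $\sum r_i\mu_i=-6$ and $\sum r_i\mu_i^2\ge24$, so that
\begin{equation*}
\textstyle\sum_i r_i\bigl(\frac12-\mu_i\bigr)\bigl(\mu_i+\frac72\bigr)=7+18-\sum_ir_i\mu_i^2\le1.
\end{equation*}
Every term on the left is nonnegative by Lemma \ref{lem-cover}(a), and a term with $\mu_i\in[-3,0]$ is at least $\frac74$. So no $\mu_i$ lies in $[-3,0]$. This excludes a factor of rank 1, whose slope would be an integer, and hence also a factor of rank 3. It excludes a factor of rank 4, whose slope would be $-\frac32$. Therefore there are two factors of rank 2, with slopes $\ha$ and $-\frac72$.

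Put $\cG=\cG_1^{\vee\vee}$. It is reflexive and semistable of rank 2 and slope $\ha$, and $\cF^{\vee\vee}\cong\pi^*\cG$ by Lemma \ref{lem-cover}(b). As $\cF^{\vee\vee}/\cF$ is supported in codimension at least 2,
\begin{equation*}
2\,\ch_2(\cG)\cdot h^2=\ch_2(\cF^{\vee\vee})\cdot H^2\ge\ch_2(\cF)\cdot H^2=0.
\end{equation*}
But $\ch_2(\cG)\cdot h^2=1-c_2(\cG)\cdot h^2$ is an integer, and is at most $\ha$ by \eqref{eq41}. So
\begin{equation}
\ch_2(\cG)\cdot h^2=0,\qquad c_2(\cG)\cdot h^2=1.
\label{eq42}
\end{equation}

\noindent{\bf Step 2: identifying $\cG$.} The bundle $\rho_*S_+$ has no intermediate cohomology, so it splits by Horrocks' theorem. As $h^0(S_+(-1))=0$ and $h^0(S_+)=4$, it is $\cO^{\oplus4}$. By \eqref{eq42}, the Hilbert polynomials of $\cG$ and $S_+$ have the same top three coefficients. So $\cK=\rho_*\cG$ is a reflexive sheaf on $\PP^4$ of rank 4, with $c_1=0$ and $\ch_2=0$.

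We claim $\cK$ is semistable. Its Harder--Narasimhan slopes lie in $[-\ha,\ha]$ by Lemma \ref{lem-cover}(a). So a maximal destabilizing subsheaf $\cK_1$ of positive slope has rank 3 and slope $\frac13$, or rank 2 and slope $\ha$. In the first case $\cK/\cK_1$ has slope $-1$, which is impossible. In the second, $\cG\cong\rho^*(\cK_1^{\vee\vee})$ by Lemma \ref{lem-cover}(b). Then $c_2(\cG)\cdot h^2$ is even, as $\rho$ has degree 2, contradicting \eqref{eq42}.

By Simpson \cite[Th.~2]{Simp}, a reflexive semistable sheaf on a smooth projective variety whose $\ch_1$ and $\ch_2$ have degree zero is an iterated extension of stable vector bundles with vanishing Chern classes. Such stable bundles are flat \cite{UhYa}, so on $\PP^4$ they are trivial. As $H^1(\cO_{\PP^4})=0$ we get $\cK\cong\cO^{\oplus4}$.

It follows that $\cG$ is Cohen--Macaulay, and so locally free, and that $H^i(\cG(k))=0$ for $0<i<4$ and all $k$. By Kn\"orrer \cite{Knor}, such a bundle on a smooth quadric is a direct sum of line bundles and twists of spinor bundles. As $\cG$ is semistable of rank 2 and slope $\ha$, it is $S_+$ or $S_-$.

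Thus $\cF\subseteq\cF^{\vee\vee}\cong E_\pm$. The Hilbert polynomials are equal, so $\cF\cong E_\pm$. This proves Theorem \ref{thm-class}.

\section{Proof of Theorem \ref{thm-node}}
\label{s5}

The idea is to give the node $p$ its own smoothing parameter $u$, and to move $u$ round a circle while keeping the parameter $t$ elsewhere. We interpolate on an annulus of fixed size. Lemma \ref{lem-kahler} needs only a lower bound on $|\theta|$, so no estimates are required near the node, where $|\theta|$ becomes large.

\subsection{A two-parameter family of manifolds}
\label{s51}

Away from the critical points of $f$, let $\theta$ be the fibrewise holomorphic 4-form defined by $\d f\w\theta=\Theta$. Its length for the fibrewise K\"ahler form $\kappa$ is a constant multiple of $|\Theta|/|\d f|$. Since $f$ is proper, after shrinking $D$ and rescaling $\Theta$ we may assume that
\begin{equation}
|\theta|\ge1\quad\text{wherever $\theta$ is defined.}
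\label{eq51}
\end{equation}

Choose coordinates $z$ about $p$ with $f=\sum z_i^2$, defined near a closed ball $\{|z|\le4r\}$. Set
\begin{equation*}
A=\{r\le|z|\le4r\},\qquad A'=\{2r\le|z|\le3r\}.
\end{equation*}
Choose a smooth $\chi:\cY\ra[0,1]$ which is 1 on $\{|z|\le2r\}$ and 0 outside $\{|z|<3r\}$. For small $t,u\in\C$ define the compact sets
\begin{equation*}
Y_{t,u}=\{f=t+(u-t)\chi\}\subset\cY,\qquad N_{t,u}=Y_{t,u}\cap A.
\end{equation*}
Then $Y_{t,t}=Y_t$.

The function $\chi$ is locally constant off $A'$. So $Y_{t,u}\setminus A'$ is a disjoint union of open subsets of $Y_u$ and $Y_t$, and is a smooth complex hypersurface if $t,u\ne0$. Both $f|_A$ and $f|_{\partial A}$ are submersions along their zero sets. Hence for $|t|,|u|$ sufficiently small, {\it including zero}, the $N_{t,u}$ form a smooth family of compact manifolds with boundary. In particular $Y_{t,u}$ is a compact smooth 8-manifold for small $t,u\ne0$.

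\subsection{Tamed structures on $Y_{t,u}$}
\label{s52}

The manifold $N_{0,0}$ is the product of an interval with the link of the node, which is the unit tangent bundle of $S^4$. As $S^4$ has Euler number 2, the Gysin sequence gives $H^4(N_{0,0};\C)=0$. For a small disc $D'\subset D$, the map $f:A\cap f^{-1}(D')\ra D'$ is a trivial fibre bundle with fibre $N_{0,0}$. On its fibres $\theta$ is a smooth family of closed, and hence exact, 4-forms. Choosing a smooth family of primitives gives a smooth complex 3-form $\eta$ on $A\cap f^{-1}(D')$ such that $\d\eta$ restricts to $\theta$ on each fibre of $f$.

For $t,u\in D'$ we have $Y_{t,u}\subset f^{-1}(D')$. Define
\begin{equation*}
\theta_{t,u}=\begin{cases}\theta&\text{on $Y_{t,u}\setminus A'$,}\\ \d\eta|_{N_{t,u}}&\text{on $N_{t,u}$.}\end{cases}
\end{equation*}
The two expressions agree on the overlap, where $Y_{t,u}$ is locally a fibre of $f$. So $\theta_{t,u}$ is a smooth closed complex 4-form on $Y_{t,u}$ for small $t,u\ne0$. On $N_{t,u}$ it is defined and smooth in $(t,u)$ for all small $t,u$. Also $\theta_{t,t}=\theta$.

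Put $\om_{t,u}=\kappa|_{Y_{t,u}}$. Wherever this is nondegenerate, polar decomposition with respect to the induced metric gives a compatible almost complex structure $J_{t,u}$. At points where the tangent space is a complex subspace of $T\cY$, this is the induced complex structure. Wherever in addition the $(4,0)$-part of $\theta_{t,u}$ is nonzero, set
\begin{equation*}
\Om_{t,u}=\theta_{t,u}^{4,0}\big/\bigl|\theta_{t,u}^{4,0}\bigr|,\qquad\Psi_{t,u}=\ha\om_{t,u}^2+\Re\theta_{t,u}.
\end{equation*}
The forms $\om_{t,u}$ and $\Psi_{t,u}$ are closed. To get a tamed $\SU(4)$-structure we need three pointwise open conditions: that $\om_{t,u}$ is nondegenerate, that $\theta_{t,u}^{4,0}\ne0$, and that $\Psi_{t,u}$ tames $\ha\om_{t,u}^2+\Re\Om_{t,u}$.

By \eqref{eq51} and Lemma \ref{lem-kahler}, they hold on $Y_{t,u}\setminus A'$ whenever $t,u\ne0$. For the same reason they hold on $N_{0,0}$. As $N_{0,0}$ is compact, they hold on $N_{t,u}$ for all sufficiently small $t,u$. So there is $\epsilon>0$ such that $(J_{t,u},\om_{t,u},\Om_{t,u},\Psi_{t,u})$ is a smooth family of tamed $\SU(4)$-structures on $Y_{t,u}$ for $0<|t|,|u|<\epsilon$. When $u=t$ it is the structure of K\"ahler type given by $\kappa|_{Y_t}$ and $\theta$.

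\subsection{The monodromy}
\label{s53}

Fix $t$ with $0<|t|<\min(\epsilon,r^2)$. The manifolds $Y_{t,u}$ for $u=e^{2\pi is}t$, $s\in[0,1]$, form a tamed family. Here $[\om_{t,u}]$ is parallel because it is the restriction of $[\kappa]\in H^2(\cY;\R)$. Both end fibres are $Y_t$, with the same structure of K\"ahler type. So the parallel transport lies in $\Ga_\tame$, by Definition \ref{def-groups}.

To compute it, let $u$ range over the whole disc $|u|\le|t|$. By \S\ref{s51}, the part of $Y_{t,u}$ outside $\{|z|<r\}$ is a compact smooth manifold with boundary for every such $u$. This includes $u=0$, since near the other critical points the equation is still $f=t\ne0$. These parts form a fibre bundle over the disc, which is therefore trivial. The part of $Y_{t,u}$ in $\{|z|\le r\}$ is the Milnor fibre $\{\sum z_i^2=u\}$. This is the situation of the Picard--Lefschetz formula for one nondegenerate critical point \cite{Lamo}, so the monodromy round $|u|=|t|$ is $s_\la$. This proves Theorem \ref{thm-node}.

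\section{Proofs of some auxiliary results}
\label{s6}

\subsection{Proof of Proposition \ref{prop-surf}}
\label{s61}

A torsion-free sheaf with Chern character $\beta$ is the ideal sheaf of a subscheme $W\subset Y$ of dimension 2, and is stable. The associated 2-cycle has $\pi_*[W]=2\Pi_+$. Since $Q$ is homogeneous, every surface in $Q$ has nonnegative intersection number with $\Pi_-$. So if $W_1$ is a 2-dimensional component of $W$, then $\pi(W_1)\cdot\Pi_-=0$, and $\pi(W_1)$ misses a general plane of class $\Pi_-$.

Identify $Q$ with the variety of lines in $\PP^3$, so that a plane of class $\Pi_-$ consists of the lines through a point. Then the lines parametrized by $\pi(W_1)$ miss a general point of $\PP^3$. They sweep out an irreducible surface containing a two-parameter family of lines, which must be a plane. So $\pi(W_1)$ is a plane of class $\Pi_+$. Its preimage $Z'$ is integral, as $Y$ is general. Hence $Z'\subseteq W$, and $W=Z'$ since the Hilbert polynomials agree. Thus the family of planes of class $\Pi_+$ gives a bijective morphism $\PP^3\ra\cM^\beta$.

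Each such $Z'$ has a Koszul resolution
\begin{equation*}
0\longrightarrow\cO_Y(-1)\longrightarrow E_+^\vee\longrightarrow\cI_{Z'}\longrightarrow0.
\end{equation*}
The self-extension groups of $\cO_Y(-1)$ and of $E_+^\vee$ are $\C$ in degrees 0 and 4, and zero otherwise. Also
\begin{equation*}
\Ext^*(\cO_Y(-1),E_+^\vee)=H^*(S_+)\oplus H^*(S_+(-4))
\end{equation*}
is $\C^4$ in degree 0, as the last summand is Serre dual to $H^*(S_+(-1))=0$. Dually, $\Ext^*(E_+^\vee,\cO_Y(-1))$ is $\C^4$ in degree 4. So the spectral sequence computing $\Ext^*(\cI_{Z'},\cI_{Z'})$ has terms of dimensions $2,4,0,4,2$ in total degrees $0,1,2,3,4$. Hence $\Ext^2=0$ and $\chi(\beta,\beta)=-4$. By \S\ref{s21}(ii), $\cM^\beta$ is smooth of complex dimension 3. So it is isomorphic to $\PP^3$, with virtual class $\pm[\PP^3]$.

The universal surface in $Y\times\PP^3$ is the zero scheme of a regular section of $E_+\boxtimes\cO(1)$. Its class is $c_2(E_+)+H\zeta+\zeta^2$, where $\zeta$ is the hyperplane class of $\PP^3$. Therefore $\mu(C)=(H\cdot C)\zeta$, and the proposition follows.

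\subsection{Proof of Proposition \ref{prop-mon}}
\label{s62}

Fix $Q$. The sections in $H^0(\cO_Q(8))$ with singular zero scheme form an irreducible hypersurface, the cone on the dual variety. The fundamental group of its complement is generated by meridians, which are all conjugate. A meridian acts by reflection in the vanishing cycle $v$ of a node lying on $\{y=0\}$. The involution $y\mapsto-y$ reverses the orientation of this sphere, so $v\in V^-$. Since $s_v(v)=-v$, the set $R$ of all these classes $\pm v$ is a single $\Ga_Q$-orbit, and $\Ga_Q$ is generated by the $s_v$ for $v\in R$.

We claim that $R$ spans $V^-$. Choose a Lefschetz pencil $g+sg_1$ on $Q$ whose member $B_\infty=\{g_1=0\}$ is smooth, and put
\begin{equation*}
X=\{q=0,\ y^2=g+sg_1\}\subset T\times\C.
\end{equation*}
Then $X$ is a smooth 5-fold, and $s:X\ra\C$ is proper with nondegenerate critical points. So $X$ is homotopy equivalent to $Y$ with 5-cells attached along vanishing cycles, and the kernel of $H_4(Y;\R)\ra H_4(X;\R)$ lies in the span of $R$. Writing a superscript `$-$' for the $(-1)$-eigenspace of the involution, it is enough by Poincar\'e duality to show that $H^6_c(X;\R)^-=0$.

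The open set $\{g_1\ne0\}$ in $X$ is the total space of a line bundle over $Q\setminus B_\infty$, with fibre coordinate $y$. There the involution is part of a $\C^*$-action, so it acts trivially on $H^*_c$. The complement is $Y_\infty\times\C$, where $Y_\infty$ is the double cover of the smooth 3-fold $B_\infty$ branched over a smooth ample divisor. The groups $H^k(Y_\infty;\R)^-$ are the compactly supported cohomology of a rank one local system on the complement of this divisor, which is smooth and affine. So they vanish for $k<3$, and by Poincar\'e duality on $Y_\infty$ also for $k>3$. Hence $H^k_c(X;\R)^-=0$ for $k\ne5$, proving the claim.

Let $V'\subseteq V^-\otimes\C$ be $\Ga_Q$-invariant. Each $v\in R$ either lies in $V'$ or is orthogonal to $V'$. As $R$ is one orbit and spans, $V'$ is $V^-\otimes\C$ or 0. This proves irreducibility.

We now use Deligne's lemma \cite[\S 4.4]{Deli}; see also \cite{CaTo}. It says that a group of isometries of a nondegenerate complex quadratic space, generated by the reflections in a single orbit of vectors of square 2 which spans the space, is finite or Zariski dense in the orthogonal group. If $\Ga_Q$ were finite it would preserve a definite form on $V^-$. By irreducibility this would be a multiple of the intersection form. So it remains to see that the intersection form on $V^-$ is indefinite.

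The cohomology of $Q$ has type $(k,k)$, so $V^-\otimes\C$ contains $H^{4,0}(Y)$ and $H^{3,1}(Y)$. These contribute with opposite signs, by the Hodge--Riemann relations, and $H^{4,0}(Y)\ne0$. Suppose $H^{3,1}(Y)\cong H^1(T_Y)$ were zero. Then it would vanish throughout the family over $U$, and all double quadrics would be isomorphic. But $\pi$ is the map defined by $|H|$, so $Y$ determines the pair $(Q,B)$, whereas $\dim|\cO_Q(8)|=824$ and $\dim{\rm Aut}\,Q=15$. This contradiction completes the proof.

\end{document}
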